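\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
{\Large\bf GRAVITATION HAS A FLAT TWIN}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Schucking identified the gravitational field with the torsion of an ortho-normal frame and showed, by a limit, that its strength needs no curvature. I prove an exact version for the entire torsion. In any smooth space-time, any standard of rest can be completed to a frame whose four torsion two-forms are \underline{identical} to those of a frame in Minkowski space-time. This holds in an open tube around any finite segment of an accelerated world line of the standard of rest. For analytic data it holds near every event, free fall included. The result is sharp: the time-like leg can be prescribed, but in general a second leg cannot. For the spherical Earth the flat frame is given in closed form, all around the globe and for any finite time.
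\end{abstract}

\section{Why the Earth's Torsion Needs \underline{no} Curvature.}

Two clocks held at different heights run at different rates. A rectangle bounded by their world lines therefore has opposite sides of unequal length. Engelbert Schucking$^{1}$ interpreted this failure to close as torsion. He evaluated it to lowest order in the height, and he showed that the acceleration of a resting observer survives a limit in which the curvature disappears. Maluf, Ulhoa and Faria$^{2}$ extended both arguments to other static spherical metrics. I begin by removing the approximation and the limit.

Set $c=1$ and $\eta_{ab}={\rm diag}(-1,1,1,1)$. The indices $a,b,c$ run from $0$ to $3$ and $i,j,k$ from $1$ to $3$. A frame ${\bf e}_a$ with dual one-forms $\omega^a$ has the metric and torsion
\begin{equation}
ds^2=\eta_{ab}\,\omega^a\omega^b ,\qquad \Theta^a=d\omega^a .
\end{equation}
The closure failure of a loop bounding a surface is $\oint\omega^a=\int\Theta^a$. I call a second frame $\omega'^a$ on the same region a \emph{flat twin} of the first if
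\begin{equation}\label{twin}
d\omega'^a=d\omega^a\quad(a=0,1,2,3),\qquad
\eta_{ab}\,\omega'^a\omega'^b\ \mbox{ is flat}.
\end{equation}
Twins assign the same closure failure to every such loop, small or large.

For the field of Karl Schwarzschild put $N=(1-2m/r)^{1/2}$. Consider a shell $r_1\le r\le r_2$ during a time $|t|\le t_1$, with
\begin{equation}\label{shell}
4m\le r_1<r_2<r_1\,e^{r_1/2m}.
\end{equation}
If $r_1$ is the radius of the Earth, the exponent is about $7\times10^8$. Let $\ell=\int_{r_1}^r dr/N$ be the height and ${\bf n}$ the radial unit vector in $\mathbb R^3$. For any function $\psi(t,r)$ the forms
\begin{equation}\label{earth}
\omega^0=N\,dt,\qquad
\vec\omega={\bf n}\,d\ell+r\,(\cos\psi\;d{\bf n}+\sin\psi\;{\bf n}\times d{\bf n})
\end{equation}
give the Schwarzschild metric and describe observers at rest. The angle $\psi$ only turns their spatial legs about the plumb line.

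In Minkowski space-time take spherically arranged observers in hyperbolic motion.$^{3}$ With constants $\kappa,\rho_0>0$, their time $T$ and position $\rho\,{\bf n}$ are given by
\begin{equation}
T=\frac N\kappa\sinh\kappa t,\qquad \rho=\rho_0+\frac N\kappa\cosh\kappa t .
\end{equation}
Since $-dT^2+d\rho^2=-N^2dt^2+dN^2/\kappa^2$, the forms
\begin{equation}\label{flat}
\omega'^0=N\,dt,\qquad
\vec\omega\,'={\bf n}\,\frac{dN}{\kappa}
+\rho\,(\cos\psi'\,d{\bf n}+\sin\psi'\,{\bf n}\times d{\bf n})
\end{equation}
give the flat metric for any function $\psi'(t,r)$. Put $F=\rho_0+N/\kappa-\ell$. Subtraction shows that
\begin{equation}\label{triangle}
\vec\omega\,'-\vec\omega=d(F{\bf n})\qquad\mbox{if}\qquad
\rho\,e^{i\psi'}=F+r\,e^{i\psi}.
\end{equation}
The last equation asks for a triangle with sides $\rho$, $F$, $r$. It has smooth solutions $\psi,\psi'$ when $|\rho-F|<r<\rho+F$. The second inequality holds for large $\rho_0$. For the first we have
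\begin{equation}
0\le\rho-F=\ell+\frac N\kappa(\cosh\kappa t-1).
\end{equation}
For $r\ge4m$ one has $1/N\le1+2m/r$, so (\ref{shell}) gives $\ell\le r-r_1+2m\ln(r/r_1)<r$. The remaining term tends uniformly to zero with $\kappa$. For every $t_1$ the triangle thus exists if $\kappa$ is small, and (\ref{flat}) is a flat twin of (\ref{earth}).

The twins even share the form $\omega^0$. The rectangles of Pound and Rebka agree to all orders in the height, at all places on the globe at once. Harvey Brown and James Read have stressed that red-shifts measured at several places point to curvature, and Johannes Fankhauser and Read that a single precise measurement does.$^{4}$ These inferences also use distances, which the twins do not share: the spheres of radius $\rho$ change with time. The closure failures alone reveal no curvature.

\section{The Twin of a General Standard of Rest.}

The example depends on spherical symmetry. Without symmetry one has the theorem of Enrico Fermi that a metric agrees with a flat one to first order along a world line. This matches the torsion on the line only. Schucking and Eugene Surowitz$^{1}$ constructed homogeneous fields within Minkowski space-time. Dahia and Felix da Silva$^{5}$ matched the acceleration of static observers by observers in flat space-time.

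The closest result I know is that of Robert Bryant and Jeanne Clelland.$^{6}$ On a three-dimensional manifold, three closed real-analytic two-forms that span at least two dimensions at a point are, near that point, the torsion of a flat Euclidean frame. Their theorem does not cover smooth data, and its analog in four dimensions is false, as part (C) below shows. What makes four dimensions tractable is the freedom used in (\ref{earth}): a standard of rest does not fix the spatial legs.

\medskip
\noindent{\bf Theorem.} {\it Let ${\bf u}$ be a unit time-like vector field in a four-dimensional space-time, and let $\epsilon_0>0$. No field equations or symmetries are assumed.

{\rm(A)} Let the metric and ${\bf u}$ be $C^\infty$. Let $\Gamma$ be a compact embedded segment of a world line of ${\bf u}$ on which the acceleration $\nabla_{\bf u}{\bf u}$ is nowhere zero. Then a neighborhood of $\Gamma$ carries a $C^\infty$ ortho-normal frame with ${\bf e}_0={\bf u}$ that has a $C^\infty$ flat twin. With the twin's metric this neighborhood is isometric to an open subset of Minkowski space-time, and
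\begin{equation}\label{close}
|\omega'^a({\bf e}_b)-\delta^a_b|<\epsilon_0,\qquad
|\Theta^a({\bf e}'_b,{\bf e}'_c)-\Theta^a({\bf e}_b,{\bf e}_c)|<\epsilon_0 .
\end{equation}

{\rm(B)} If the metric and ${\bf u}$ are real-analytic, the same conclusion holds near every event, with no condition on the acceleration.

{\rm(C)} Take any smooth frame on a closed coordinate ball and add small polynomials of degree at most $32$ to the coefficients of its one-forms. For almost every choice of the polynomials, no frame with the resulting metric and the resulting legs ${\bf e}_0$, ${\bf e}_1$ has a smooth flat twin on any open set.}
\medskip

The torsion forms agree exactly, by (\ref{twin}). The inequalities (\ref{close}) add that the rods and clocks of the twins agree to any desired accuracy, and so do the $24$ measured components of the field.

\section{The Choice of the Spatial Legs.}

I use the method of \'Elie Cartan. Let $P$ be the $7$-dimensional bundle of oriented ortho-normal frames with ${\bf e}_0={\bf u}$. Let $P'$ be the $10$-dimensional bundle of ortho-normal frames of Minkowski space-time, which is the Poincar\'e group. They carry the canonical forms $\omega^a$, $\omega'^a$ and the skew Levi-Civita forms $\omega_{ab}$, $\omega'_{ab}$. On $P$ we have
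\begin{equation}
\omega_{i0}=K_{ib}\,\omega^b,\qquad K_{ib}={\bf e}_i\cdot\nabla_{{\bf e}_b}{\bf u},
\end{equation}
so that $K_{i0}$ is the acceleration. The $17$ forms $\omega^a,\omega_{ij},\omega'^a,\omega'_{ab}$ are a basis on $E=P\times P'$. Regard $E$ as a bundle over space-time with $13$-dimensional fibers. A pair of twins is given by a section on which the $\omega'^a$ are independent and the four two-forms
\begin{equation}
\Psi^a=d\omega^a-d\omega'^a=-\omega^a{}_b\wedge\omega^b+\omega'^a{}_b\wedge\omega'^b
\end{equation}
vanish.

I first choose the tangent plane $\Pi$ of such a section at one point of $E$. For numbers $C^j{}_b$, $w_{ijb}=-w_{jib}$ and a small $\epsilon\ne0$, define it by
\begin{equation}\label{plane}
\omega^0=\omega'^0,\quad
\omega^j=\omega'^j+\epsilon\,C^j{}_b\,\omega'^b,\quad
\omega_{ij}=w_{ijb}\,\omega^b,\quad
\omega'_{ac}=\gamma_{acb}\,\omega'^b .
\end{equation}
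The condition $\Psi^a|_\Pi=0$ is the first structural equation for the unknown coefficients $\gamma_{acb}=-\gamma_{cab}$. It has a unique solution, which depends smoothly on the data. As $\epsilon\to0$,
\begin{equation}\label{limit}
\gamma_{i0b}\to K_{ib},\qquad \gamma_{ijb}\to w_{ijb}.
\end{equation}
The components $\Theta^a({\bf e}_b,{\bf e}_c)$ on $\Pi$ depend only on $K$ and $w$. Once $C$ and $w$ are fixed, (\ref{close}) therefore holds on $\Pi$ for all small $\epsilon$.

Deformations of a section are governed by the linear map
\begin{equation}\label{L}
L:\ v\longmapsto\Psi^a(v,\,\cdot\,)|_\Pi
\end{equation}
from the $13$-dimensional space of vertical vectors to the $16$-dimensional space of quadruples of one-forms. Mikhail Gromov's method$^{7}$ for inducing closed forms assumes that such a map is onto. Here it cannot be, and we must control what it misses.

The annihilator of the image of $L$ consists of the quadruples of vectors $S^a\in\Pi$ with $\Psi_a(v,S^a)=0$ for all vertical $v$. Since $\omega^a(v)=\omega_{i0}(v)=0$,
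\begin{equation}
\Psi_a(v,S^a)=\omega'_{ab}(v)\,\omega'^b(S^a)-\omega_{ij}(v)\,\omega^j(S^i)
-\omega'^c(v)\,\omega'_{ac}(S^a).
\end{equation}
The three terms must vanish separately. Put $s^{ab}=\omega'^b(S^a)$. The first term says that $s^{ab}$ is symmetric. As $\epsilon\ne0$, the others then give seven equations,
\begin{equation}\label{seven}
s^{ib}C^j{}_b=s^{jb}C^i{}_b,\qquad \gamma_{acb}\,s^{ab}=0 .
\end{equation}
By (\ref{limit}), the last four tend for $\epsilon\to0$ to
\begin{equation}\label{four}
K_{ib}\,s^{ib}=0,\qquad w_{ijb}\,s^{ib}=K_{jb}\,s^{0b}.
\end{equation}

I shall arrange that \emph{every non-zero solution $s$ is an invertible matrix}.$^{8}$ Suppose the acceleration is not zero, and turn the legs so that $K_{i0}=g\,\delta_{i1}$ with $g>0$. Define six rows, with entries labeled by $b=0,1,2,3$:
\begin{equation}\label{rows}
\begin{array}{lll}
\hat C^1=(0,0,-1,-1),&\hat C^2=(-2,1,0,0),&\hat C^3=(1,1,0,0),\\[3pt]
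\hat w_{23}=(-2,0,-1,0),&\hat w_{31}=(0,1,0,-2),&\hat w_{12}=(1,0,1,0).
\end{array}
\end{equation}
With weights $\mu_0=\mu$ and $\mu_i=1$ put, without summation,
\begin{equation}
C^j{}_b=\frac{\hat C^j{}_b}{\mu_b},\qquad
w_{ijb}=\frac{g\mu^2}{3}\,\frac{\hat w_{ijb}}{\mu_b},\qquad
s^{ab}=\mu_a\mu_b\,\sigma_{ab}.
\end{equation}
Divide the first equation (\ref{four}) by $g\mu$ and the others by $g\mu^2/3$. For $\mu\to\infty$ they tend to $\sigma_{01}=0$ and $\hat w_{ijb}\sigma_{ib}=3\delta_{j1}\sigma_{00}$. The three equations containing $C$ do not involve $\mu$. Written out, the limiting system is
\begin{subequations}\label{system}
\begin{align}
\sigma_{01}&=0,\\
-2\sigma_{01}+(\sigma_{11}+\sigma_{22})+\sigma_{23}&=0,\\
\sigma_{01}+(\sigma_{11}+\sigma_{33})+\sigma_{23}&=0,\\
(\sigma_{02}-\sigma_{13})+(\sigma_{12}+2\sigma_{03})&=0,\\
-(\sigma_{02}-\sigma_{13})-\sigma_{22}-2\sigma_{33}&=3\sigma_{00},\\
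\sigma_{01}+(\sigma_{12}+2\sigma_{03})+\sigma_{23}&=0,\\
(\sigma_{11}+\sigma_{22})+2(\sigma_{02}-\sigma_{13})&=0 .
\end{align}
\end{subequations}
Here (b), (c), (d) come from $\hat C$ and (e), (f), (g) from $\hat w$.

Equations (a), (b), (f) give $\sigma_{11}+\sigma_{22}=\sigma_{12}+2\sigma_{03}=-\sigma_{23}$. Then (d) gives $\sigma_{02}-\sigma_{13}=\sigma_{23}$, and (g) gives $\sigma_{23}=0$. With (c), all the parentheses vanish, and (e) becomes $\sigma_{11}=\sigma_{00}$. In $2\times2$ blocks the solutions are
\begin{equation}\label{net}
\sigma=\begin{pmatrix}\sigma_{00}I&Y\\Y^T&-\sigma_{00}I\end{pmatrix},\qquad
Y=\begin{pmatrix}\sigma_{02}&\sigma_{03}\\-2\sigma_{03}&\sigma_{02}\end{pmatrix}.
\end{equation}
We have $\det\sigma=\det(\sigma_{00}^2I+Y^TY)$ and $\det Y=\sigma_{02}^2+2\sigma_{03}^2$. Hence $\det\sigma>0$ unless $\sigma=0$.

The seven equations in ten unknowns have a three-dimensional solution space, so they are independent. That space therefore varies continuously with their coefficients, and the determinant stays positive on its unit sphere. Fix $\mu$ large and then $\epsilon$ small. The plane $\Pi$ now has two properties, and I call it \emph{elliptic}.
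\begin{enumerate}
\item The map $L$ has rank $16-3=13$. It is injective.
\item For every real covector $k\ne0$, the image of $L$ and the quadruples $\phi^ak$ with $\phi\in\mathbb R^4$ together span all $16$ dimensions.
\end{enumerate}
Indeed, a non-zero quadruple $S^a$ annihilating both would have $k(S^a)=0$ for all $a$. But $s$ is invertible, so the $S^a$ are a basis of $\Pi$.

The same calculation proves (B). Let $K$ be arbitrary and take $C=\hat C$, $w=\hat w$. Consider a solution of (\ref{seven}) at $\epsilon=0$ with $s^{0b}=0$. By (\ref{four}) it satisfies all of (\ref{system}), so it vanishes by (\ref{net}). The absence of such solutions persists for small $\epsilon\neq0$. Thus no non-zero annihilating quadruple lies in the hyperplane $\omega^0=0$ of $\Pi$. If ${\bf f}_1,\dots,{\bf f}_4$ is a basis of $\Pi$ whose first three vectors span this hyperplane, the twelve forms $\Psi^a(\,\cdot\,,{\bf f}_i)$ are independent on vertical vectors.

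For the ideal generated by the closed forms $\Psi^a$, the polar spaces of the corresponding flag then have codimensions $0,4,8,12$. The integral four-planes near $\Pi$ are defined by the $24$ equations $\Psi^a({\bf f}_p,{\bf f}_q)=0$, $p<q$. Varying ${\bf f}_2,{\bf f}_3,{\bf f}_4$ in turn by vertical vectors shows that their differentials are independent. So these planes form a manifold of codimension $24=0+4+8+12$. This is Cartan's test. When it is met, the Cartan--K\"ahler theorem$^{9}$ supplies an analytic integral manifold tangent to $\Pi$. Locally it is the required section.

\section{From the World Line to a Tube.}

I now prove (A). A smooth metric admits no appeal to convergent power series, and ellipticity has to replace it.

Prolong $\Gamma$ slightly and choose along it a smooth triad with ${\bf e}_1$ in the direction of the acceleration. By compactness one $\mu$ and one $\epsilon$ serve on the whole segment. For other triads let $C$ and $w$ transform as tensors. Since (\ref{seven}) is covariant under rotations, we obtain an elliptic plane at every point of $E$ above the segment.

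Each plane contains one vector that projects to ${\bf u}$. An integral curve of these vectors exists over the whole segment. For in $P$ the fiber is compact, and in $P'$ one then solves a linear differential equation. Choose a smooth section $Z$ of $E$, over a tube $U$ around the segment, that contains this curve and has the chosen tangent planes along it. In $U$ use coordinates $(\tau,x^1,x^2,x^3)$ with $x=0$ on the world line. The error $Z^*\Psi$ is closed and vanishes at $x=0$. The Poincar\'e lemma, applied radially in $x$, gives
\begin{equation}\label{beta}
Z^*\Psi=d\beta,\qquad \beta=O(|x|^n),\qquad n=2 .
\end{equation}
The index $a$ is suppressed from here on.

Over $U$ the fibers of $E$ can be identified with the group $SO(3)\times P'$. Write nearby sections as $Z_v=Z\exp v$ with $v:U\to\mathbb R^{13}$. Expand $\omega-\omega'$ in $v$, and remove the term linear in $dv$ by subtracting an exact form. The result is
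\begin{equation}\label{expand}
Z_v^*\Psi=d\bigl(\beta+Lv+Q[v]\bigr),\qquad
Q[v]=Q_1(\tau,x,v)+Q_2(\tau,x,v)\,dv ,
\end{equation}
with smooth $Q_1=O(|v|^2)$ and $Q_2=O(|v|)$. By Cartan's formula for the Lie derivative, $L$ is the algebraic map (\ref{L}) for the tangent planes of $Z$.

Properties 1 and 2 are open conditions, so they hold throughout a thin tube. Choose a smooth field $\pi$ of linear maps from quadruples of one-forms onto $\mathbb R^3$, with kernel the image of $L$. Property 2 says that the operator
\begin{equation}
D\phi=\pi\,d\phi,\qquad \phi:U\to\mathbb R^4,
\end{equation}
has a surjective symbol for every real $k\ne0$.

\medskip
\emph{Improving the approximation.} Suppose (\ref{beta}) holds for some $n\ge2$, and let $\beta_n$ be the Taylor term of $\beta$ of degree $n$ in $x$. Let $D^i(\tau)$ be the coefficient of $\partial/\partial x^i$ in $D$ at $x=0$. We solve
\begin{equation}
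D^i(\tau)\,\partial_i\phi=-\pi(\tau,0)\,\beta_n .
\end{equation}
The matrix $D^1$ has a smooth right inverse $B(\tau)$. With $\phi=B\zeta$ the equation expresses $\partial_1\zeta$ through $\partial_2\zeta$, $\partial_3\zeta$ and $\beta_n$. Starting from $\zeta=0$ at $x^1=0$, recursion in powers of $x^1$ gives a homogeneous polynomial of degree $n+1$ in $x$, smooth in $\tau$.

By the definition of $\pi$ there is then a unique $v$, homogeneous of degree $n$, with $L(\tau,0)v=-\beta_n-\partial_i\phi\,dx^i$. Since $Q[v]=O(|x|^{2n-1})$,
\begin{equation}
\beta+Lv+d\phi+Q[v]=O(|x|^{n+1}).
\end{equation}
Thus $Z_v$ satisfies (\ref{beta}) with $n+1$, and its tangent planes along the world line are unchanged. After three steps we may assume $n=5$. From now on $U$, $L$, $Q$, $\pi$ and $D$ refer to this improved section.

\medskip
\emph{The linear equation.} Use the coordinates to place $U$ in a Euclidean four-torus, and let $H^s$ denote its Sobolev spaces. I use the standard facts$^{10}$ that a self-adjoint elliptic operator of second order on the torus has a finite-dimensional kernel of smooth functions, and is an isomorphism $H^{s+2}\to H^s$ if this kernel is zero.

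Let $\chi$ be a smooth function with compact support in $U$, equal to $1$ near $\Gamma$. With adjoints taken in the Euclidean metric, the operator
\begin{equation}
A_0=D\,\chi^2D^*+d^*(1-\chi)^2\,d
\end{equation}
on $\mathbb R^3$-valued functions is self-adjoint, non-negative and elliptic on the whole torus. Consider the elements of its kernel that vanish outside a given neighborhood of $\Gamma$. As the neighborhood shrinks to $\Gamma$, these form a decreasing family of finite-dimensional spaces with zero intersection. For some neighborhood $U_1$ the space is therefore zero.

Choose a smooth $V\ge0$ that vanishes near $\Gamma$ and is positive outside $U_1$. If $(A_0+V)\zeta=0$, integration against $\zeta$ gives $A_0\zeta=0$ and $V\zeta=0$, hence $\zeta=0$. So $A=A_0+V$ is an isomorphism $H^6\to H^4$.

Let $U_0$ be an open neighborhood of $\Gamma$ on which $\chi=1$ and $V=0$, and let $L^+$ be a smooth left inverse of $L$. For a quadruple of one-forms $f\in H^4$ define
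\begin{equation}
\phi=\chi^2D^*A^{-1}(\chi\pi f)\in H^5,\qquad Gf=\chi L^+(f-d\phi)\in H^4 .
\end{equation}
On $U_0$ we have $\pi\,d\phi=\pi f$, so $f-d\phi$ lies in the image of $L$. The bounded operator $G$ therefore satisfies
\begin{equation}\label{green}
d(LGf)=df\qquad\mbox{on }U_0 .
\end{equation}

\medskip
\emph{The non-linear equation.} Multiply $Q$ by $\chi$ to extend it to the torus. It contains $dv$, so a direct iteration would lose one derivative at each step. I avoid the loss by adapting the device of Matthias G\"unther$^{11}$ for isometric embeddings.

Since $ddv=0$, the form $dQ[v]$ also contains only first derivatives of $v$, and it is polynomial in them. In four dimensions $H^s$ is an algebra for $s>2$, and composition with smooth functions acts smoothly on it.$^{10}$ Thus $Q$ and $dQ$ are smooth maps $H^4\to H^3$ that vanish to second order at $v=0$. With the Euclidean Laplacian $\Delta=dd^*+d^*d$ put
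\begin{equation}
\tilde Q[v]=(1+\Delta)^{-1}\bigl(Q[v]+d^*dQ[v]\bigr).
\end{equation}
This is a smooth map $H^4\to H^4$, again vanishing to second order. Moreover $d\tilde Q=(1+\Delta)^{-1}(1+\Delta)\,dQ=dQ$.

Let $\beta_\delta=\chi\,\theta(x/\delta)\,\beta$, where $\theta$ is a smooth cut-off equal to $1$ near the origin. Because $\beta=O(|x|^5)$, the derivatives of $\beta_\delta$ up to fourth order are $O(\delta)$. For small $\delta$ the ordinary inverse function theorem in $H^4$ solves
\begin{equation}\label{fixed}
v+G\bigl(\beta_\delta+\tilde Q[v]\bigr)=0 .
\end{equation}
The solution tends to zero with $\delta$ in $H^4$, and hence in $C^1$. On the neighborhood of $\Gamma$ in $U_0$ where $\beta_\delta=\beta$, equations (\ref{expand}), (\ref{green}) and (\ref{fixed}) give
\begin{equation}
Z_v^*\Psi=d\beta-d\beta_\delta-d\tilde Q[v]+dQ[v]=0 .
\end{equation}

\medskip
\emph{Smoothness.} I use the parameter argument of Sigurd Angenent.$^{12}$ The translate $v_y$ of $v$ by $y\in\mathbb R^4$ solves (\ref{fixed}) with all coefficients translated. These coefficients are smooth, so the translated equation depends smoothly on $(y,v)\in\mathbb R^4\times H^4$. Its derivative in $v$ is close to the identity. The implicit function theorem gives a locally unique solution, smooth in $y$, and by continuity this is $v_y$. Differentiation at $y=0$ shows that all derivatives of $v$ lie in $H^4$. Hence $v$ is $C^\infty$.

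The inequalities (\ref{close}) hold for $Z$ on $\Gamma$, and therefore for $Z_v$ near $\Gamma$ when $\delta$ is small. We may assume that $\epsilon_0$ is small. The $P'$-component of $Z_v$ consists of a map $X$ into Minkowski space-time and a Lorentz matrix $\Lambda$, with $\omega'=\Lambda^{-1}dX$. By (\ref{close}), $X$ is a local diffeomorphism and takes $\Gamma$ to a time-like curve. It is thus injective on $\Gamma$, and so on a neighborhood of $\Gamma$. This completes the proof of (A).

\section{Why a Second Leg can\underline{not} be Prescribed.}

Let $\vartheta^a$ be a given frame. Any frame with the same metric and the same ${\bf e}_0$, ${\bf e}_1$ differs from it by an element of $O(2)$ acting on the last two legs. If such a frame has a flat twin, then locally
\begin{equation}\label{count}
\vartheta=R\,(\Lambda^{-1}dX+df),
\end{equation}
with $R$ in $O(2)$, $\Lambda$ in the Lorentz group, and $X$, $f$ in $\mathbb R^4$. Sixteen functions are expressed through $1+6+4+4=15$.

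To turn this count into a proof, compare Taylor polynomials at an event. That of $\vartheta$ of degree $32$ is a smooth function of those of $R,\Lambda$ of degree $32$ and those of $X,f$ of degree $33$. These data, together with the position of the event, form a manifold of dimension
\begin{equation}
4+7\binom{36}{4}+8\binom{37}{4}=940\,699 .
\end{equation}
The perturbations in (C) form a space of dimension
\begin{equation}
16\binom{36}{4}=942\,480 .
\end{equation}
A perturbation is determined, smoothly, by one event and the Taylor polynomial of the perturbed frame there. Those perturbations for which (\ref{count}) holds near some event thus lie in the smooth image of a manifold of lower dimension. This image has measure zero, which proves (C). A non-zero acceleration survives small perturbations, so (A) and (B) both fail for two legs.

The theorem has limits. It gives no estimate for the width of the tube. It leaves undecided smooth non-analytic data at events where the prescribed observers fall freely. The metrics in (C) are not required to solve the vacuum equations.

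In one respect the proof gives more than was stated. The flatness of the second space-time was used only to continue the curve in $P'$ over the whole segment and to make $X$ injective along it. Near a single event neither step needs it, and an accelerated ${\bf u}$ can always be chosen. Given \emph{any two} smooth space-times, every event of the first thus has a neighborhood that can be identified with an open set of the second so that suitable ortho-normal frames have the same four torsion forms. Curvature can be computed from a frame together with its torsion. The torsion forms of the frames constructed here, known exactly throughout a region, do not even decide whether it vanishes.

\section*{Notes}
\begin{enumerate}\small
\item E. Schucking, \emph{Gravitation is Torsion}, arXiv:0803.4128. E. Schucking and E. J. Surowitz, \emph{Einstein's Apple: His First Principle of Equivalence}, arXiv:gr-qc/0703149.
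\item J. W. Maluf, S. C. Ulhoa and F. F. Faria, \emph{The Pound-Rebka experiment and torsion in the Schwarzschild spacetime}, arXiv:0903.2565.
\item These are the known spherical Rindler observers. See V. Balasubramanian, B. Czech, B. D. Chowdhury and J. de Boer, \emph{The entropy of a hole in spacetime}, arXiv:1305.0856.
\item H. R. Brown and J. Read, \emph{Clarifying possible misconceptions in the foundations of general relativity}, arXiv:1512.09253. J. Fankhauser and J. Read, \emph{Gravitational redshift revisited: inertia, geometry, and charge}, arXiv:2309.10499. The latter also point out that red-shifts cannot favor the teleparallel formulation over the usual one. Nothing here claims that they do.
\item F. Dahia and P. J. Felix da Silva, \emph{Static Observers in Curved Spaces and Non-inertial Frames in Minkowski Spacetime}, arXiv:1004.3937.
\item R. L. Bryant and J. N. Clelland, \emph{Flat Metrics with a Prescribed Derived Coframing}, SIGMA {\bf 16} (2020) 004, arXiv:1908.01041, Theorem 3.1. The formulation by two-forms on a frame bundle, and the use of Cartan's test for (B), follow theirs.
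\item M. Gromov, \emph{Partial Differential Relations} (Springer, 1986), Section 3.4.
\item Linear spaces of invertible symmetric matrices were studied by J. F. Adams, P. D. Lax and R. S. Phillips, Proc. Amer. Math. Soc. {\bf 16} (1965) 318. The space (\ref{net}) is a deformation of one spanned by three anticommuting matrices.
\item R. L. Bryant, S. S. Chern, R. B. Gardner, H. L. Goldschmidt and P. A. Griffiths, \emph{Exterior Differential Systems} (Springer, 1991), Chapter III.
\item M. E. Taylor, \emph{Partial Differential Equations}, Vols. I and III (Springer, 1996), Chapters 4, 5 and 13. Correcting an approximate solution by underdetermined ellipticity is a familiar scheme; compare D. DeTurck, Invent. Math. {\bf 65} (1981) 179.
\item M. G\"unther, Ann. Global Anal. Geom. {\bf 7} (1989) 69. For an exposition see D. Yang, arXiv:math/9807169.
\item S. B. Angenent, Proc. Roy. Soc. Edinburgh A {\bf 115} (1990) 91.
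\end{enumerate}

\end{document}
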